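\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,array}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\renewcommand{\O}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PO}{{\rm P}\Omega}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newcommand{\OO}{{\rm O}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
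\newtheorem{remark}{Remark}

\begin{document}

\title{The length of a finite simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length of a finite group is the largest number of steps in a strictly descending chain of subgroups. It is the sum of the lengths of the composition factors, and it has been known since about 1990 for alternating groups, sporadic groups and groups of Lie type in characteristic $2$. We compute it for all the remaining finite simple groups, and hence for every finite group. We show that, with exactly five exceptions, a simple group of Lie type in odd characteristic has a longest chain passing through a parabolic subgroup or a reductive subgroup of maximal rank. We obtain explicit formulae for the classical groups, valid in every dimension and over every field of odd order, and an explicit table for the exceptional groups.
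\end{abstract}

\subjclass[2020]{Primary 20E15, 20E32; Secondary 20E28, 20G40}
\maketitle

\section{Introduction}\label{s:intro}

The \emph{length} $l(G)$ of a finite group $G$ is the largest integer $t$ for which there is a chain of subgroups
\[
G = G_0 > G_1 > \cdots > G_t = 1.
\]
If $G$ is soluble then $l(G)=\O(|G|)$, where $\O(n)$ is the number of prime factors of $n$, counted with multiplicity. In general $l(G)$ is the sum of the lengths of the composition factors of $G$, so the problem of computing it is a problem about simple groups.

Cameron, Solomon and Turull \cite{CST} solved this problem for the alternating and sporadic groups (some of their sporadic values were provisional, and are confirmed in \cite[Section 4]{BLS}). Let $G$ be a simple group of Lie type over $\F_q$, where $q=p^f$, with Borel subgroup $B$ and twisted rank $r$. Solomon and Turull \cite{ST} proved that if $p=2$ then
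\begin{equation}\label{e:borel}
l(G)=\O(|B|)+r,
\end{equation}
except that $1$ must be added for $\UU_{2r+1}(2)$. The study of odd characteristic was begun with Seitz in \cite{SST}, and it is shown in \cite{ST2} that \eqref{e:borel} holds if $f$ is large enough in terms of $p$. However, \eqref{e:borel} is false in general, since the order of a non-split torus may have far more prime factors than $|B|$.

The closest earlier work on the general case is due to Brozovic \cite{Br1,Br2}, who proved reduction theorems for the maximal subgroups occurring in a longest chain, and to Brozovic and Solomon \cite{BS}, who gave upper and lower bounds for classical groups and related the longest local subgroups to parabolic subgroups and maximal tori. More recently, Burness, Liebeck and Shalev \cite{BLS} gave a formula for $l(\LL_2(q))$ and found the simple groups of length at most $9$. As far as we know, the exact length has remained undetermined even for $\GL_n(q)$.

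In this paper we compute $l(G)$ for every simple group of Lie type in odd characteristic. Together with \cite{CST,ST}, this gives the length of every finite group in terms of its composition factors.

\subsection{Main result on longest chains}

From now on $p$ is an odd prime. Let $\bar G$ be a simple algebraic group of adjoint type over $\overline{\F}_p$, and let $\s$ be a Steinberg endomorphism such that $G=O^{p'}(\bar G_\s)$ is simple. Call a subgroup of $G$ \emph{standard} if it has the form $G\cap \bar X$, where $\bar X$ is a proper closed $\s$-stable subgroup containing a maximal torus of $\bar G$. By the Borel--Tits theorem, a standard maximal subgroup is parabolic or reductive of maximal rank.

\begin{theorem}\label{t:main}
Let $G$ be a finite simple group of Lie type in odd characteristic. Then $G$ has a standard maximal subgroup $M$ with $l(G)=l(M)+1$, unless $G=\LL_2(q)$ and $q\in\{5,7,11,19,29\}$.
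\end{theorem}

Some cases of Theorem \ref{t:main} may well be contained in the reductions of \cite{SST,Br1,Br2,BS}. We have not made a case-by-case comparison, and our proof does not use those papers. The five exceptions are genuine, and they affect the lengths of larger groups, so we set
\[
\delta=\delta(q)=\begin{cases}1 & \mbox{if $q\in\{5,7,11,19,29\}$,}\\ 0 & \mbox{otherwise.}\end{cases}
\]

\subsection{Main results on classical groups}

It is convenient to state the formulae for a group $C$ of the form $\GL_n(q)$, $\GU_n(q)$, $\Sp_n(q)$ or $\SO_n^\e(q)$. The length of the corresponding simple group $G$ is $l(C)-\O(|C|/|G|)$. For $q=p^f$ and $a\geqs 1$ define
\[
v_q(a)=\O(q^a-1)+2\O(a)+1-f\binom{a}{2}+\begin{cases}\delta(q)&\mbox{if $a=2$,}\\0&\mbox{otherwise.}\end{cases}
\]

\begin{theorem}\label{t:linear}
If $q=p^f$ is odd and $n \geqs 1$, then
\[
l(\GL_n(q))=f\binom{n}{2}-1+\max\Big\{\sum_i v_q(a_i)\,:\, a_i\geqs 1,\ \sum_i a_i=n\Big\}.
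\]
\end{theorem}

For the other classical groups we need some notation. Let $b(n)$ be the sum of the binary digits of $n$. Let $\mu$ be a partition having $n_a$ parts equal to $a$. Write $h$ for the number of parts, and $h_2$ for the number of parts lying in $\{1,2,4,8,\ldots\}$, and put
\[
t(\mu)=\sum_{a\geqs 1}\Big(n_a\big(\O(q^a+1)+2\O(a)+2\big)-b(n_a)\Big).
\]
For each type of group, Table \ref{tab:class} defines the partitions that are \emph{admissible} in dimension $n$, and an integer $e(\mu)$ for nonempty $\mu$. We set $e(\emptyset)=0$. Put $Q=q^2$ in the unitary case and $Q=q$ otherwise. The stabiliser in $C$ of a totally singular $k$-space has a unipotent radical of order $q^{u_n(k)}$, where
\[
u_n(k)=k(2n-3k),\qquad \tfrac12k(2n-3k+1),\qquad \tfrac12k(2n-3k-1)
\]
in the unitary, symplectic and orthogonal cases, respectively.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\[
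\begin{array}{clll}\hline\hline
\mbox{Type} & C & \mbox{Admissible partitions} & e(\mu)\\ \hline
A & \GU_n(q) & |\mu|=n,\ \mbox{all parts odd} & t(\mu)+\delta\half{n_1}-1\\
B & \SO_n(q),\ n \mbox{ odd} & |\mu|=(n-1)/2 & t(\mu)+2h-h_2+\half{n_1}+\delta n_1\\
C & \Sp_n(q) & |\mu|=n/2 & t(\mu)+2h+\delta n_1-1\\
D & \SO_n^\e(q),\ n\mbox{ even} & |\mu|=n/2,\ (-1)^h=\e & t(\mu)+2h-h_2+(1+2\delta)\half{n_1}-2\\ \hline\hline
\end{array}
\]
\caption{The data for Theorem \ref{t:class}}\label{tab:class}
\end{table}

\begin{theorem}\label{t:class}
Let $C\ne\SO_2^+(q)$ be one of the groups in Table $\ref{tab:class}$, with $q=p^f$ odd. Put $g_0=0$, and $g_k=l(\GL_k(Q))+1$ for $k\geqs 1$. Then
\[
l(C)=\max\{f\,u_n(k)+g_k+e(\mu)\},
\]
where $0\leqs k\leqs n/2$ and $\mu$ runs over the partitions admissible in dimension $n-2k$ (for the same type and sign).
\end{theorem}

\begin{remark}
We make two comments on these formulae.
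\begin{itemize}
\item[(a)] Their only arithmetic input is the numbers $\O(q^a\pm1)$. A dependence of this kind is already present for $\GL_1(q)$ and $\GU_1(q)$.
\item[(b)] For example, $v_3(1)=2$, $v_3(2)=5$ and $v_3(a)\leqs 2a$ for $a\geqs 3$, so
\[
l(\GL_n(3))=\binom n2+\half{5n}-1.
\]
For any odd $q$, the length of $\Sp_4(q)$ is the largest of
\[
4f+2\O(q-1)+2,\quad 3f+\O(q^2-1)+3+\delta,\quad 2\O(q+1)+6+2\delta,\quad \O(q^2+1)+4.
\]
\end{itemize}
\end{remark}

Over a fixed field, the length is eventually a quasi-polynomial in the rank.

\begin{corol}\label{c:period}
Fix an odd prime power $q$. Let $C_i=\GL_i(q)$, or let $C_i$ be the group of Witt index $i$ of a fixed type and sign in Table $\ref{tab:class}$. Put $D(i)=l(C_i)-\log_p|C_i|_p$, and choose $a$ with $v_Q(a)/a$ maximal. Then $D(i+a)=D(i)+v_Q(a)$ for all sufficiently large $i$.
\end{corol}

\subsection{Main result on exceptional groups}

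Put $d=|\bar G_\s:G|$. Each entry of Table \ref{tab:exc} describes a reductive subgroup $\bar X$ of maximal rank. It gives the type of $\bar X^\circ_\s$, followed in square brackets by $\kappa=l(\bar X_\s/\bar X^\circ_\s)$. Simple factors are defined over $\F_q$ unless indicated otherwise, a torus is denoted by its order, and $\e$ takes both signs. The length of $\bar X^\circ_\s$ depends only on its type. Indeed, it is the sum of the lengths of the torus and of the simply connected versions of the simple factors.

\begin{table}[h]
\small\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{ll}\hline\hline
G & \bar X^\circ_\s\ [\kappa]\\ \hline
G_2(q) & A_1^2\,[0],\ \ A_2^\e\,[1]\\
{}^3D_4(q) & A_1A_1(q^3)\,[0],\ \ A_2^\e\cdot(q^2+\e q+1)\,[1],\ \ (q^2+\e q+1)^2\,[4],\ \ (q^4-q^2+1)\,[2]\\
F_4(q) & B_4\,[0],\ \ A_1C_3\,[0],\ \ D_4\,[2],\ \ {}^3D_4\,[1],\ \ (A_2^\e)^2\,[1]\\
E_6^\e(q) & A_1A_5^\e\,[0],\ \ D_5^\e\cdot(q-\e)\,[0],\ \ (A_2^\e)^3\,[2],\ \ A_2(q^2)A_2^{-\e}\,[1],\ \ A_2^\e(q^3)\,[1],\\
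& D_4\cdot(q-\e)^2\,[2],\ \ {}^3D_4\cdot(q^2+\e q+1)\,[1],\ \ (q-\e)^6\,[10],\ \ (q^2+\e q+1)^3\,[7]\\
E_7(q) & A_1D_6\,[0],\ \ A_7^\e\,[1],\ \ A_2^\e A_5^\e\,[1],\ \ E_6^\e\cdot(q-\e)\,[1],\ \ A_1^3D_4\,[2],\\
& A_1(q^3)\,{}^3D_4\,[1],\ \ A_1^7\,[5],\ \ A_1(q^7)\,[1],\ \ (q-\e)^7\,[13]\\
E_8(q) & D_8\,[0],\ \ A_1E_7\,[0],\ \ A_8^\e\,[1],\ \ A_2^\e E_6^\e\,[1],\ \ (A_4^\e)^2\,[2],\ \ A_4^-(q^2)\,[2],\ \ A_1^8\,[8],\\
& D_4^2\,[3],\ \ D_4(q^2)\,[3],\ \ ({}^3D_4)^2\,[2],\ \ {}^3D_4(q^2)\,[2],\ \ (A_2^\e)^4\,[5],\ \ A_2^-(q^2)^2\,[3],\\
& A_2^-(q^4)\,[3],\ \ (q-\e)^8\,[18],\ \ (q^2+\e q+1)^4\,[11],\ \ (q^2+1)^4\,[12],\ \ (q^4-q^2+1)^2\,[7],\\
& (q^4+\e q^3+q^2+\e q+1)^2\,[6],\ \ (q^8+\e q^7-\e q^5-q^4-\e q^3+\e q+1)\,[3]\\ \hline\hline
\end{array}
\]
\caption{Subgroups of maximal rank for $q$ odd, from \cite[Tables 5.1, 5.2]{LSS}}\label{tab:exc}
\end{table}

\begin{theorem}\label{t:exc}
Let $G$ be a simple exceptional group of Lie type over $\F_q$, with $q=p^f$ odd. If $G={}^2G_2(q)$, then $l(G)=3f+\O(q-1)+1$. Otherwise $l(G)+\O(d)-1$ is the largest of the following numbers:
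\begin{itemize}
\item[{\rm (i)}] $f\dim\bar U+l(\bar L_\s)$, where $\bar U\bar L$ is a maximal $\s$-stable parabolic subgroup of $\bar G$;
\item[{\rm (ii)}] $l(\bar X^\circ_\s)+\kappa$, for the entries of Table $\ref{tab:exc}$.
\end{itemize}
\end{theorem}

Every simple factor in (i) and (ii) is classical, or exceptional of smaller rank, so Theorems \ref{t:linear}, \ref{t:class} and \ref{t:exc} determine $l(G)$ in all cases.

The main difficulty in the proofs is that the numbers $\O(q^a\pm1)$ cannot usefully be estimated. A maximal subgroup $M$ defined in characteristic $p$ may be very small in order and still be longer than every parabolic subgroup. We therefore avoid estimates for most such subgroups. By induction, $M$ has a subgroup $K$ of length $l(M)-1$ or $l(M)-2$ which is defined by a root subsystem or a cocharacter. The same data define a standard subgroup of $G$ containing $K$, and we show that it is at least as long as $M$. Comparison with parabolic subgroups goes back to \cite{ST,SST}, and the chains responsible for the term $b(n_a)$ are modelled on those for $S_n$ in \cite{CST}. We use the Classification of Finite Simple Groups, through published results on maximal subgroups.

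The paper is organised as follows. Section \ref{s:prel} sets up the induction. In Section \ref{s:geom} we find the largest length of a standard subgroup of a classical group, and Section \ref{s:exch} contains the exchange argument just described. The main results are proved in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:prel}

We use the following facts throughout. If $N$ is normal in a finite group $X$, then $l(X)=l(N)+l(X/N)$ by \cite[Lemma 2.1]{CST}. By \cite[Theorem 1]{CST},
\begin{equation}\label{e:sn}
l(S_n)=\half{(3n-1)}-b(n).
\end{equation}
By \cite[Lemma 2.5]{BLS} for $q\geqs 5$, and trivially for $q=3$, we have
\begin{equation}\label{e:sl2}
l(\SL_2(q))=l(\PGL_2(q))=\max\{\O(q-1)+f+1,\ \O(q+1)+2+\delta\}.
\end{equation}
This gives Theorem \ref{t:main} for $\LL_2(q)$. It also gives Theorems \ref{t:linear} and \ref{t:class} for $n\leqs 2$ and for orthogonal groups with $n\leqs 4$, because $\SO_3(q)$, $\SO_4^+(q)$ and $\SO_4^-(q)$ have the same composition factors as $\SL_2(q)$, $\SL_2(q)^2$ and $\SL_2(q^2)$.

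\begin{lem}\label{l:ree}
If $G={}^2G_2(q)$ with $q=3^f\geqs 27$, then $l(G)=l(B)+1=3f+\O(q-1)+1$.
\end{lem}

\begin{proof}
Here $l(B)=3f+\O(q-1)\geqs 3f+2$. By \cite{K1}, a maximal subgroup is a Borel subgroup, a subfield subgroup, $2\times\LL_2(q)$, or a soluble group of order $6(q+1)$ or $6(q\pm\sqrt{3q}+1)$. Since $q+\sqrt{3q}+1\leqs 4^f$, the last two kinds have length at most $l(B)$, using \eqref{e:sl2}. So do the subfield subgroups, by induction and the fact that $l({}^2G_2(3))=6$.
\end{proof}

\emph{For the rest of the paper, $G$ is neither $\LL_2(q)$ nor a Ree group.} Thus $\s$ is the Frobenius morphism of an $\F_q$-structure on $\bar G$. Recall that $\bar G_\s=G\bar T_\s$ for every $\s$-stable maximal torus $\bar T$, so that $|\bar T_\s:G\cap\bar T|=d$. For a nontrivial cocharacter $\xi$ of $\bar G$, let $\bar P(\xi)$ be the associated parabolic subgroup. Its unipotent radical is
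\[
\bar U(\xi)=\{u\in\bar G\,:\,\lim_{c\to0}\xi(c)u\xi(c)^{-1}=1\},
\]
and $\bar U(\xi)$ and $\bar U(-\xi)$ generate $\bar G$.

\begin{lem}\label{l:proper}
No proper closed $\s$-stable subgroup of $\bar G$ of positive dimension contains $G$.
\end{lem}

\begin{proof}
Suppose $\bar X$ is such a subgroup. If $\bar Y\ne1$ is a connected $\s$-stable normal subgroup of $\bar X$, then $\bar Y_\s$ is nontrivial (as $q\geqs 3$) and is normalised by $G$, so it contains $G$. Hence $\bar X^\circ$ is reductive and contains $G$. Comparing Sylow $p$-subgroups, we see that $\bar X^\circ$ has as many positive roots as $\bar G$. So if $\xi$ is a regular cocharacter of $\bar X^\circ$, then $\bar U(\pm\xi)\leqs\bar X^\circ$, a contradiction.
\end{proof}

In particular, standard subgroups are proper. Let $m(G)$ be the largest length of a standard subgroup. Theorem \ref{t:main} asserts that $l(M)\leqs m(G)$ for every maximal subgroup $M$ of $G$. We prove Theorems \ref{t:main}--\ref{t:class} together by induction on $|G|$, so from now on we assume:
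\begin{itemize}
\item[(H)] \emph{Theorems $\ref{t:main}$--$\ref{t:class}$ hold for the groups whose non-abelian composition factors all have order less than $|G|$.}
\end{itemize}

Theorem \ref{t:main} holds for $\PSp_4(3)\cong\UU_4(2)$, which has length $9$ by \eqref{e:borel} and has a standard subgroup of type $\Sp_2(3)\wr S_2$ and length $8$. For the other groups we need some crude bounds.

\begin{lem}\label{l:crude}
\begin{itemize}
\item[{\rm (i)}] Let $G\ne\PSp_4(3)$ be $\LL_n^\e(q)$ $(n\geqs3)$, $\PSp_n(q)$ $(n\geqs4)$ or $\PO_n^\e(q)$ $(n\geqs7)$. Then $m(G)>n^2/4$. Moreover, $m(G)\geqs 6,10,15,18$ for $n\geqs 3,4,5,8$, respectively.
\item[{\rm (ii)}] For $G=F_4(q)$, $E_6^\e(q)$, $E_7(q)$, $E_8(q)$ we have $m(G)\geqs 31,46,75,135$, respectively.
\end{itemize}
\end{lem}

\begin{proof}
A chain of parabolic subgroups gives $m(G)\geqs\O(|B|)+r-1$. As $8$ divides $q^2-1$ and $\O(q+1)\geqs2$, this yields (ii), and also (i) for $n\geqs9$. For $\PSp_4(q)$ use the subgroup of type $\Sp_2(q)\wr S_2$, which has length $2\,l(\SL_2(q))$. In the other cases with $n\leqs8$ use the stabiliser of a singular $1$-space. Taking the dimensions in increasing order, we obtain $l(\SL_2(q))\geqs4$, $l(\Sp_4(q))\geqs10$ and $l(\SL_4^\e(q))\geqs13$, and the stated bounds follow.
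\end{proof}

\section{Standard subgroups of classical groups}\label{s:geom}

Let $G$ be a classical group with natural module $V$ of dimension $n$ over $\F_Q$. In this section $n\geqs3$ for linear and unitary groups, $n\geqs4$ for symplectic groups, and $n\geqs5$ for orthogonal groups. Let $I(V)$ be the full isometry group, and let $C=C(V)$ be as in the Introduction. So $|I(V):C|=2$ if $V$ is orthogonal, and $I(V)=C$ otherwise. Write $\Lambda$ for the value of $l(C)$ asserted in Theorem \ref{t:linear} or \ref{t:class}.

Let $\mathcal X$ be the collection of the following subgroups of $I(V)$. In the linear case, only (a), (c) and (e) are present.
\begin{itemize}
\item[(a)] Stabilisers of proper nonzero totally singular subspaces.
\item[(b)] $I(W_1)\times I(W_2)$, where $V=W_1\perp W_2$ and $W_i\neq 0$.
\item[(c)] $I(W)\wr S_j$, where $V$ is an orthogonal sum of $j\geqs2$ copies of $W$.
\item[(d)] $\GL_{n/2}(Q).2$, stabilising a pair of complementary totally singular subspaces.
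\item[(e)] $I(W).r$, where $r$ is prime and $W$ is $V$ viewed over $\F_{Q^r}$, with a form of the same kind.
\item[(f)] $I(W).2$, where $V$ is symplectic or orthogonal and $W$ is $V$ viewed as a unitary space over $\F_{q^2}$.
\end{itemize}
In (c) and (e) we require $\dim W\geqs2$ if $V$ is orthogonal. For $X\leqs I(V)$, let $X_G$ be the image in $G$ of $X\cap C'$. By \cite[Sections 4.1--4.3]{KL}, every member of Aschbacher's collections $\C_1,\C_2,\C_3$ lies in some $X_G$ with $X\in\mathcal X$, apart from those of type $\OO_1(q)\wr S_n$.

The same is true of every standard subgroup $G\cap\bar X$. Indeed, we may assume that $\bar X^\circ$ is reductive. As $p$ is odd, $\bar V=V\otimes\overline{\F}_p$ is a sum of at least two pairwise non-isomorphic irreducible modules for the preimage of $\bar X^\circ$. So $G\cap\bar X$ normalises a commutative semisimple subalgebra $A\ne\F_Q$ of ${\rm End}(V)$, which is closed under taking adjoints. If $A$ is a field, then a subfield of prime degree leads to (e) or (f). Otherwise, the primitive idempotents of $A$ lead to one of (a)--(d). The condition $\dim W\geqs2$ holds because a maximal torus of an orthogonal group fixes at most one non-degenerate $1$-space.

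Each $X\in\mathcal X$ contains the scalars in $C$ and satisfies $(X\cap C)C'=C$, as one sees from determinants and spinor norms. Therefore
\begin{equation}\label{e:norm}
l(X_G)=l(X\cap C)-\O(|C|/|G|).
\end{equation}

\begin{prop}\label{p:geom}
We have $m(G)=\Lambda-1-\O(|C|/|G|)$, and $l(X_G)\leqs m(G)$ for all $X\in\mathcal X$. If $V$ is orthogonal of plus type, then $m(G)$ is attained by a parabolic subgroup, or by the stabiliser of an orthogonal decomposition into two summands of even dimension.
\end{prop}

By \eqref{e:norm}, we must show that $l(X\cap C)\leqs\Lambda-1$ for all $X\in\mathcal X$, with equality for a suitable $X$ such that $X_G$ is standard. This is done in Lemmas \ref{l:lin}, \ref{l:upper} and \ref{l:lower}.

\begin{lem}\label{l:lin}
Proposition $\ref{p:geom}$ holds if $C=\GL_n(q)$.
\end{lem}

\begin{proof}
Put $w_q(a)=v_q(a)+f\binom a2$. The term of the formula indexed by a partition $\alpha=(a_i)$ is
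\[
\phi_q(\alpha)=f\sum_{i<j}a_ia_j+\sum_iw_q(a_i)-1.
\]
Now $\phi_q(\alpha\cup\beta)=\phi_q(\alpha)+\phi_q(\beta)+f|\alpha||\beta|+1$. So by (H), the largest length of a subgroup in (a) is $\max\phi_q(\alpha)-1$, taken over the partitions of $n$ with at least two parts. A subgroup in (c) is no longer than the corresponding block triangular group, since $l(S_j)\leqs\binom j2$. A subgroup in (e) has length $\max\phi_{q^r}(\beta)+1$, where $|\beta|=n/r$. If $r\beta$ is obtained by multiplying each part by $r$, then $\phi_q(r\beta)\geqs\phi_{q^r}(\beta)+2$, with equality when $\beta$ has one part (recall that $n\geqs3$). The result follows.
\end{proof}

Now assume that $C$ is one of the groups in Table \ref{tab:class}. We write $e_A,e_B,e_C,e_D$ for the four functions in the table, and $e(\mu;q^r)$ when $q$ is replaced by $q^r$. Arguments of $e_A$, $e_C$ and $e_D$ in the next lemma are nonempty, and $h,h_2,n_1$ refer to $\mu$.

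\begin{lem}\label{l:ineq}
\begin{itemize}
\item[{\rm (i)}] $e(\mu\cup\nu)-e(\mu)-e(\nu)$ is at least $1,0,1,2$ in types $A,B,C,D$, respectively. The inequality is strict if $\mu=\nu\ne\emptyset$. Also $e_B(\mu\cup\nu)\geqs e_D(\mu)+e_B(\nu)+2$.
\item[{\rm (ii)}] Let $r$ be prime. Then $e(r\mu)-e(\mu;q^r)=2h$ in types $A$ and $C$. In types $B$ and $D$, this difference is at least $2h$ if $r$ is odd, and it equals $2h-\half{n_1}$ if $r=2$.
\item[{\rm (iii)}] If all parts of $\mu$ are odd, then $e_C(\mu)\geqs e_A(\mu)+2$. Moreover, $e_D(\mu)\geqs e_A(\mu)+2$ if $h\geqs2$, and $e_D(\mu)=e_A(\mu)+1$ if $\mu=(a)$ with $a\geqs3$.
\item[{\rm (iv)}] If $V$ has type $D$ and $|\mu|=n/2-1$, then $\Lambda\geqs e_B(\mu)+2$.
\end{itemize}
\end{lem}

\begin{proof}
Since $b(x+y)\leqs b(x)+b(y)$ and $b(2x)=b(x)$, we have $t(\mu\cup\nu)\geqs t(\mu)+t(\nu)$, with strict inequality if $\mu=\nu\neq\emptyset$. Together with
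\begin{equation}\label{e:bd}
e_B(\mu)-e_D(\mu)=2+\delta(n_1-2\half{n_1}),
\end{equation}
this gives (i). For (ii), note that $t(r\mu)=t(\mu;q^r)+2h$, that $\delta(q^r)=0$, and that $r\mu$ has no part equal to $1$. The value of $h_2$ is unchanged if $r=2$. If $r$ is odd it drops to $0$, and $h_2\geqs n_1$.

In (iii) we have $h_2=n_1$. So $e_C-e_A\geqs 2h$ and $e_D-e_A=2h-n_1+(1+\delta)\half{n_1}-1$, which gives the claims.

Finally, consider (iv). If $\mu\cup(1)$ is admissible in dimension $n$, then
\[
\Lambda\geqs e_D(\mu\cup(1))\geqs e_B(\mu)+\O(q+1)\geqs e_B(\mu)+2,
\]
because $t((1))=\O(q+1)+1$ and $2\half{(n_1+1)}\geqs n_1$. Otherwise $\mu$ is admissible in dimension $n-2$. Taking $k=1$ and using \eqref{e:bd}, we get $\Lambda\geqs(n-2)+2+e_D(\mu)\geqs e_B(\mu)+3$.
\end{proof}

\begin{lem}\label{l:upper}
If $X\in\mathcal X$, then $l(X\cap C)\leqs\Lambda-1$.
\end{lem}

\begin{proof}
We proceed in four steps.

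\smallskip
\noindent\emph{Step 1: cases {\rm (a)} and {\rm (d)}.} Let $P$ be the stabiliser in $C$ of a totally singular $j$-space $R$, and put $V_0=R^\perp/R$. We may assume that $C(V_0)\ne\SO_2^+(q)$, since otherwise $P$ fixes a totally singular $(j+1)$-space. By (H), there are $k$ and $\mu$ with
\[
l(P)+1=fu_n(j)+g_j+fu_{n-2j}(k)+g_k+e(\mu).
\]
Now $fu_n(j)+fu_{n-2j}(k)=fu_n(j+k)+jk\log_pQ$, and a parabolic subgroup of $\GL_{j+k}(Q)$ shows that $g_j+g_k+jk\log_pQ\leqs g_{j+k}$. Hence $l(P)\leqs\Lambda-1$. This also deals with (d), since the corresponding parabolic subgroup has a nontrivial unipotent radical.

\smallskip
\noindent\emph{Step 2: reduction of {\rm (c)} to $j=2$.} Put $\ell=l(I(W))$. If $j$ is a power of $2$, let $X_j=I(W^{j/2})\wr S_2$. Otherwise let $X_j=I(W^x)\times I(W^y)$, where $x,y>0$, $x+y=j$ and $b(x)+b(y)=b(j)$. This is a proper subgroup of $I(W^j)$, and induction on $j$ gives
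\[
l(X_j)\geqs j\ell+2j-2-b(j).
\]
By \eqref{e:sn}, this is at least $j\ell+l(S_j)=l(X)$. In the orthogonal case neither $X$ nor $X_j$ lies in $C$. So we may replace $X$ by $X_j$.

\smallskip
\noindent\emph{Step 3: a factor with a longest chain through a parabolic subgroup.} We are now in case (b), (c) with $j=2$, (e) or (f). In (b), write $W$ for either summand, say $W_1$. Put $w=\dim W$. Suppose that the maximum in the formula for $l(C(W))$ is attained with $k\geqs1$, or that $C(W)$ is of the form $\SO_2^+$, in which case we take $k=1$. The stabiliser in $I(W)$ of a totally singular $k$-space $R_0$ then has length $l(I(W))-1-\eta$, where $\eta=1$ if $W$ is orthogonal and $w=2k\geqs4$, and $\eta=0$ otherwise. Note that
\[
k(2w-3k)\geqs k^2\geqs1+3\eta.
\]

Let $R=R_0\oplus R_0$ in case (c), and otherwise let $R$ be $R_0$ viewed as a subspace of $V$. Let $K$ and $P$ be the stabilisers of $R$ in $X$ and $C$, and let $U$ be the unipotent radical of $P$. Then $l(X\cap C)-l(K\cap C)\leqs l(X)-l(K)$, which is $2+2\eta$ in (c) and $1+\eta$ in the other cases. On the other hand,
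\[
l(P)\geqs l((K\cap C)U)=l(K\cap C)+fz,\qquad\mbox{where } q^z=|U:U\cap K|.
\]
The group $U\cap K$ is the unipotent radical of the stabiliser of $R_0$ in $I(W)$, or a product of two of these in (c). The formulae for $u_n(k)$ now give the following.
\begin{itemize}
\item In (b), $z\geqs k\dim W_2\geqs1+\eta$.
\item In (c), $z\geqs k(2w-3k)\geqs1+3\eta$. Moreover $(K\cap C)U\ne P$, since $K$ is imprimitive on $R$ while $P$ induces $\GL(R)$.
\item In (e), $z\geqs\binom r2k(2w-3k)\geqs1+\eta$.
\item In (f), $\eta=0$ and $z=k(2w-3k\pm1)\geqs1$, since $w\geqs3$ in the orthogonal case.
\end{itemize}
In each case $l(X\cap C)\leqs l(P)$, and Step 1 applies.

\smallskip
\noindent\emph{Step 4: the remaining cases.} We may now assume that $l(C(W))=e(\mu)$ for a partition $\mu$ admissible for $W$, with $e$ evaluated over the appropriate field. In (b) we also have $l(C(W_2))=e(\nu)$, and in (c) we put $\nu=\mu$.

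In (b), $l(X\cap C)$ is $e(\mu)+e(\nu)$, plus $1$ if $V$ is orthogonal. In (c) it is larger by $1$. So Lemma \ref{l:ineq}(i) gives $l(X\cap C)\leqs e(\mu\cup\nu)-1\leqs\Lambda-1$, unless both summands have type $B$. In that case it gives $l(X\cap C)\leqs e_B(\mu\cup\nu)+1$, and we apply Lemma \ref{l:ineq}(iv).

For (e) and (f) we need one observation. Suppose $V$ is orthogonal of minus type. Then we can take $V=\F_{q^n}$, with quadratic form ${\rm Tr}_{\F_{q^{n/2}}/\F_q}(x^{1+q^{n/2}})$. The isometry $x\mapsto x^q$ permutes a normal basis cyclically, so it has determinant $-1$. Hence $X\not\leqs C$ in case (f), and also in case (e) when $w$ is even.

Consider (e). If $V$ is not orthogonal, or if $r$ is odd, then $l(X\cap C)=e(\mu;q^r)+1$, because a reflection of $W$ has determinant $(-1)^r$ on $V$. By Lemma \ref{l:ineq}(ii), this is at most $e(r\mu)-1\leqs\Lambda-1$. (In type $B$, adjoin a part $(r-1)/2$ to $r\mu$ and use Lemma \ref{l:ineq}(i).) Now let $V$ be orthogonal and $r=2$, so that $l(X)=e(\mu;q^2)+2$. If $w$ is odd, then $l(X)\leqs e_B(2\mu)\leqs\Lambda-2$. If $w$ is even and $h\geqs2$, then $l(X)\leqs e_D(2\mu)-1$. If $w$ is even and $h=1$, then $V$ has minus type, so $l(X\cap C)=l(X)-1=e_D(2\mu)-1$.

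Finally, in (f) the partition $\mu$ is admissible for $V$ and $l(X)=e_A(\mu)+1$. The result follows from Lemma \ref{l:ineq}(iii), using $X\not\leqs C$ when $V$ is orthogonal and $h=1$.
\end{proof}

\begin{lem}\label{l:lower}
There is an $X\in\mathcal X$ such that $X_G$ is standard and $l(X\cap C)\geqs\Lambda-1$. If $V$ has plus type, then $X_G$ can be chosen as in Proposition $\ref{p:geom}$.
\end{lem}

\begin{proof}
Choose $k$ and $\mu$ attaining $\Lambda$. If $k\geqs1$, take the stabiliser of a totally singular $k$-space and apply (H). So let $\Lambda=e(\mu)$. In each case below, the relevant inequality of Lemma \ref{l:ineq} is an equality, so (H) gives $l(X\cap C)\geqs e(\mu)-1$.

In type $B$, take $X$ in (b). If $n_1$ is even, let $\dim W_2=1$ and assign $\mu$ to $W_1$. If $n_1$ is odd, let $\dim W_2=3$, and assign $(1)$ to $W_2$ and the rest of $\mu$ to $W_1$. Here and below, an orthogonal summand of even dimension is given the sign for which its partition is admissible.

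Now consider types $A$, $C$ and $D$. If $\mu$ has parts of different sizes, use (b) to separate the parts of one size from the others. If $\mu=(a^j)$ and $j$ is not a power of $2$, use (b) to split off $2^i$ parts, where $2^i<j<2^{i+1}$. If $\mu=(a^j)$ and $j\geqs2$ is a power of $2$, use (c) with two summands. (The term $\half{n_1}$ would spoil equality for $\mu=(1,1)$, but this partition occurs only for $\Sp_4(q)$, where the term is absent.)

Finally let $\mu=(a)$, so $a\geqs2$ and $V$ is not of plus type. In types $A$ and $C$, use (e) with any prime divisor $r$ of $a$. In type $D$, use (e) with $r=2$ if $a$ is even, and (f) if $a$ is odd.
\end{proof}

This completes the proof of Proposition \ref{p:geom}.

\section{Exchanging maximal subgroups}\label{s:exch}

In this section $G$ may be classical or exceptional. We start with subfield subgroups, including the twisted ones.

\begin{lem}\label{l:subfield}
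Let $\tau$ be a Frobenius morphism of $\bar G$ with $\tau^j=\s$ for some $j\geqs2$, and let $M=G\cap\bar G_\tau$. Then $l(M)\leqs m(G)$.
\end{lem}

\begin{proof}
The group $S=O^{p'}(\bar G_\tau)$ is simple, and is defined over $\F_{q_0}$ with $q=q_0^j$. By (H), there is a proper closed $\tau$-stable subgroup $\bar Y$, containing a $\tau$-stable maximal torus $\bar T$ of $\bar G$, such that $l(S\cap\bar Y)=l(S)-1$. Put $K=M\cap\bar Y$. Since $\bar G_\tau=S\bar T_\tau$ we have $M=SK$, so $l(M)=l(K)+1$. If $s\geqs2$ is the rank of $\bar G$, then
\[
|\bar T_\s:\bar T_\tau|\geqs\Big(\frac{q-1}{q_0+1}\Big)^s\geqs2^s>d.
\]
So $G\cap\bar T\not\leqs M$, and $K$ is properly contained in the standard subgroup $G\cap\bar Y$.
\end{proof}

The next result is the main tool in the proof of Theorem \ref{t:main}.

\begin{prop}\label{p:exch}
Assume that $G\ne G_2(q)$ has twisted rank at least $2$. Let $\bar N$ be a proper closed $\s$-stable subgroup of $\bar G$ such that $\bar N^\circ$ is semisimple and $C_{\bar N}(\bar N^\circ)=1$. Let $\bar H$ be a normal subgroup of $\bar N$ which is the product of a single $\s$-orbit of simple factors of $\bar N^\circ$. Put
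\[
M=G\cap\bar N,\qquad S=O^{p'}(\bar H_\s),\qquad c={\rm rank}\,\bar G-{\rm rank}\,\bar N^\circ.
\]
Then $l(M)\leqs m(G)$, provided that the following conditions hold:
\begin{itemize}
\item[{\rm (i)}] $S$ is not $\LL_2(p)$ with $p\in\{3,5,7,11,19,29\}$;
\item[{\rm (ii)}] if $S$ is untwisted of type $D_4$, then $M$ induces no symmetry of order $3$ on its Dynkin diagram;
\item[{\rm (iii)}] $(q-1)^c>d$.
\end{itemize}
\end{prop}

\begin{proof}
The group $S$ is simple and normal in $M$, and $|S|<|G|$ by Lemma \ref{l:proper}. By (i) and (H), it has a standard subgroup $Y$ of length $l(S)-1$. Taking a product over the simple factors of $\bar H$, we can write $Y=S\cap N_{\bar H}(\bar Y)$, where $\bar Y<\bar H$ is connected and $\s$-stable, and is either parabolic or reductive of maximal rank. Put $K=N_M(\bar Y)$. Then $K\cap S=Y$, so $l(SK)=l(K)+1$. Also, $SK$ is the stabiliser in $M$ of the $S$-class of $\bar Y$.

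\smallskip
\noindent\emph{Step 1. We may choose $\bar Y$ so that $|M:SK|\leqs2$, with $M=SK$ if $\bar Y$ is reductive.}

Elements of $M$ act on $\bar H$ as algebraic automorphisms commuting with $\s$. So they induce on $S$ products of inner, diagonal and field automorphisms and, if $S$ is untwisted of type $A$, $D$ or $E_6$, graph automorphisms. Diagonal automorphisms fix the class of $\bar Y$, because $\bar Y$ contains a $\s$-stable maximal torus of $\bar H$. The classes of parabolic subgroups correspond to sets of simple roots. The classes of connected reductive subgroups of maximal rank correspond to orbits of the Weyl group on pairs $(\Psi,wW(\Psi))$, where $\Psi$ is a subsystem of roots (see \cite{Car}). Field automorphisms act trivially on these data. By (ii), it follows that $|M:SK|\leqs2$.

Suppose $\bar Y$ is reductive. In types $A$ and $E_6$ the diagram symmetry acts on the roots as $-w_0$, where $w_0$ is the longest element of the Weyl group, so it fixes every orbit of pairs. In type $D$, realise $S$ as an orthogonal group of plus type in such a way that the symmetry induced by $M$, if any, comes from a reflection. By Proposition \ref{p:geom}, applied to $S$, we may take $Y$ to be parabolic or the stabiliser of an orthogonal decomposition. A subgroup of the latter kind is normalised by a reflection. This completes Step 1.

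\smallskip
Choose $\s$-stable maximal tori $\bar T_H\leqs\bar T_N\leqs\bar T$ of $\bar Y$, $\bar N^\circ$ and $\bar G$. By the conjugacy of maximal tori,
\[
N_{\bar N}(\bar Y)=\bar Y\bar E,\qquad\mbox{where }\bar E=N_{\bar N}(\bar Y)\cap N_{\bar N}(\bar T_H).
\]

\smallskip
\noindent\emph{Step 2. The parabolic case.}

Let $\xi$ be the sum of the coroots of $\bar H$ corresponding to the roots in $R_u(\bar Y)$. This cocharacter is defined over $\F_q$ and is fixed by $\bar E$, and $\bar Y=\bar H\cap\bar P(\xi)$. Hence $K$ lies in the parabolic subgroup $P=G\cap\bar P(\xi)$. Put $U=\bar U(\xi)_\s$.

If $u\in\bar U(\xi)\cap\bar N$, then the conjugates of $u$ under the image of $\xi$ connect $u$ to $1$ inside $\bar N$, so $u\in\bar N^\circ$. It follows that $\bar U(\xi)\cap\bar N=R_u(\bar Y)$. This group has smaller dimension than $\bar U(\xi)$, since otherwise both $\bar U(\xi)$ and $\bar U(-\xi)$ would lie in $\bar H$. Therefore $U\not\leqs K$, and
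\[
m(G)\geqs l(P)\geqs l(KU)=l(K)+\log_p|U:U\cap K|\geqs l(K)+1.
\]
Suppose equality holds throughout. Then $P=KU$ is a maximal parabolic subgroup, and $U\cap K$ is a normal subgroup of $P$ of index $p$ in $U$. So $U/U'$ has a quotient of order $p$ centralised by $O^{p'}(P)$. But $p$ is odd, $G\ne G_2(q)$ and the twisted rank is at least $2$, so by \cite{ABS} the module $U/U'$ is a sum of nontrivial irreducible modules for $O^{p'}(P/U)$. This contradiction shows that $m(G)\geqs l(K)+2\geqs l(M)$.

\smallskip
\noindent\emph{Step 3. The reductive case.}

Here $l(M)=l(K)+1$. Let $\Psi$ be the root system of $\bar Y$ relative to $\bar T_H$. As $p$ is odd, $\Psi$ is closed, unless $p=3$, $S$ has type $G_2$ and $\Psi$ is the set of short roots. In that case a graph automorphism of $S$ allows us to use the long roots instead. So we may assume that some root of $\bar H$ lies outside the lattice $\mathbb Z\Psi$.

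The roots of $\bar G$ whose restrictions to $\bar T_H$ lie in $\mathbb Z\Psi$ form a closed subsystem. It is proper, because every root of $\bar H$ is the restriction of a root of $\bar G$. Let $\bar L$ be the corresponding connected reductive subgroup containing $\bar T$. It contains $C_{\bar G}(\bar T_H)$. It also contains $\bar Y$, since the root subgroup of $\bar Y$ belonging to $\beta$ lies in the product of the root subgroups of $\bar G$ whose roots restrict to positive integer multiples of $\beta$.

Any two maximal tori of $\bar G$ containing $\bar T_H$ are conjugate in $C_{\bar G}(\bar T_H)$, so $\bar L$ depends only on $\bar T_H$ and $\Psi$. Hence $\bar L$ is invariant under $\s$ and $\bar E$. Thus $K$ lies in the standard subgroup $X=N_G(\bar L)$, and it remains to show that $K\ne X$.

An automorphism of $\bar N^\circ$ which centralises $\bar T_N$ is induced by an element of $\bar T_N$. As $C_{\bar N}(\bar N^\circ)=1$, this gives $C_{\bar N}(\bar T_N)=\bar T_N$. So if $K=X$, then $G\cap\bar T\leqs\bar T_N$ and
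\[
d=|\bar T_\s:G\cap\bar T|\geqs|(\bar T/\bar T_N)_\s|\geqs(q-1)^c,
\]
contrary to (iii).
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

Let $M$ be a maximal subgroup of $G$. To prove Theorem \ref{t:main}, we must show that $l(M)\leqs m(G)$.

\subsection{Proof of Theorem \ref{t:main}: classical groups}

Let $G$ be as in Lemma \ref{l:crude}(i). By Aschbacher's theorem (see \cite[Theorem 1.2.1]{KL}), either $M$ belongs to one of the geometric collections $\C_1,\ldots,\C_8$ described in \cite[Chapter 4]{KL}, or $M\in\mathcal S$ is almost simple and its socle is absolutely irreducible on $V$. Proposition \ref{p:geom} deals with $\C_1$, $\C_2$ and $\C_3$, apart from the type $\OO_1(q)\wr S_n$. In particular, every reducible subgroup has length at most $m(G)$.

\begin{lem}\label{l:small}
We have $l(M)\leqs m(G)$ if $M$ has type $\OO_1(q)\wr S_n$, or $M\in\C_6$, or $M\in\mathcal S$ and its socle $S$ is not of Lie type in characteristic $p$. (Here ${}^2G_2(3)'$ is regarded as $\LL_2(8)$.)
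\end{lem}

\begin{proof}
We compare $l(M)$ with the bounds in Lemma \ref{l:crude}(i). In the first case $l(M)\leqs n-1+l(S_n)$. This is $13$ for $n=7$, it is $17$ for $n=8$, and it is at most $5(n-1)/2<n^2/4$ for $n\geqs9$.

If $M\in\C_6$, then $n=r^k$ with $r$ prime, and $l(M)\leqs2k+l(\Sp_{2k}(r))$. For $n=3,4,5,7,8,9$ this bound is $6,10,7,8,18,14$. For $n\geqs11$ it is at most $(2k^2+3k)\log_2r<n^2/4$.

Now let $M\in\mathcal S$. For $n\leqs12$ the possibilities are listed in \cite[Chapter 8]{BHR}. For $n=3,4,5,6,7,8$ we find that $l(M)\leqs6,9,10,14,12,18$, respectively. The longest socles in these dimensions are $A_7$; $\UU_4(2)$ and $\LL_3(4)$; $\UU_4(2)$; $\UU_4(3)$; $\Sp_6(2)$; and $\O_8^+(2)$. Their lengths are $6,9,9,11,12,16$, by \eqref{e:borel}, \eqref{e:sn} and (H). For $9\leqs n\leqs12$, every entry satisfies $\O(|\Aut(S)|)<n^2/4$.

Finally let $n\geqs13$, so that $n^2/4>42$. If $S=A_j$, then $j\leqs n+2$ by \cite[Proposition 5.3.7]{KL}, so $l(M)\leqs3(n+2)/2$. If $S$ is sporadic, then $\O(|\Aut(S)|)\leqs42$ unless $S$ is ${\rm Fi}_{24}'$, $\mathbb B$ or $\mathbb M$. For these three groups $\O(|\Aut(S)|)\leqs95$, while $n>20$ by \cite[Proposition 5.3.8]{KL}. If $S$ is of Lie type, then the Landazuri--Seitz lower bounds on $n$ in \cite[Theorem 5.3.9]{KL} give $\log_2|\Aut(S)|\leqs3(\log_2n)^2<n^2/4$.
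\end{proof}

\begin{lem}\label{l:c58}
If $M\in\C_5\cup\C_8$, then $l(M)\leqs m(G)$.
\end{lem}

\begin{proof}
By Lemma \ref{l:subfield}, we may assume that $G=\LL_n^\e(q)$ and $M$ is of symplectic or orthogonal type over $\F_q$. If $n=3$, then $M\cong\PGL_2(q)$ is no longer than the standard subgroup of type $\GL_2^\e(q)$. If $n=4$, then the isomorphism $\LL_4^\e(q)\cong\PO_6^\e(q)$ takes $M$ into a subgroup covered by Proposition \ref{p:geom}.

For $n\geqs5$ apply Proposition \ref{p:exch}, taking $\bar N$ to be the projective similarity group of the bilinear form. Conditions (i) and (ii) are clear. Condition (iii) is a consequence of the implication
\begin{equation}\label{e:corank}
n\geqs5 \mbox{ and } c\geqs n/2-1\quad\Longrightarrow\quad(q-1)^c>(n,q-\e).
\end{equation}
To verify this, note that $c\geqs2$ and that $(q-1)^2>q+1$ for $q\geqs5$. If $q=3$, then either $(n,q-\e)\leqs2$, or $n\geqs8$ and $c\geqs3$.
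\end{proof}

\begin{lem}\label{l:tensor}
If $M\in\C_4\cup\C_7$, then $l(M)\leqs m(G)$.
\end{lem}

\begin{proof}
Here $M$ preserves a tensor decomposition of $V$ with $j\geqs2$ factors. Let $W$ be a factor whose projective similarity group has the largest length, say $\ell$, preferring the smaller dimension in a tie. Write $V=W\otimes W'$. Then $4\leqs\ell\leqs l(I(W))$. If $M\in\C_4$, then $j=2$ and $l(M)\leqs2\ell$. If $M\in\C_7$, then $\dim W'=(\dim W)^{j-1}\geqs3$ and $l(M)\leqs j\ell+l(S_j)$.

Suppose first that $W'$ is not symplectic, and put $x=\dim W'$. Then $V$ is an orthogonal sum of $x$ spaces similar to $W$. The product of their isometry groups gives a reducible subgroup of $G$. Its length is at least $x\ell$ if $V$ is linear or unitary, at least $x\ell-1$ if $V$ is symplectic, and at least $x\ell-3$ if $V$ is orthogonal. In the last two cases $x\geqs3$, so these bounds suffice for $\C_4$. They also suffice for $\C_7$, where either $j=2$ and $x\geqs3$, or $(j,x)=(3,4)$ and $V$ is symplectic, or $x\geqs2j$.

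Next suppose that $W'$ is symplectic of dimension $2x\geqs4$. Then $x\geqs j$, and $V$ has a totally singular subspace $W^x$. Its stabiliser involves a block triangular group with $x$ diagonal blocks $\GL(W)$, and it has length at least $x\ell+\binom x2\geqs l(M)$.

It remains to treat the case where $M\in\C_4$ and $W'$ is symplectic of dimension $2$. By the choice of $W$, we have $w=\dim W\geqs4$. If $I(W)=\OO_4^+(q)$, then $l(M)\leqs3\,l(\SL_2(q))+1$, whereas $G=\PSp_8(q)$ has a standard subgroup of length $4\,l(\SL_2(q))-1$. Otherwise, apply Proposition \ref{p:exch} with $\bar H$ the factor acting on $W$. Here $c=\lceil w/2\rceil-1$, so the hypotheses hold unless $(G,I(W))$ is one of
\[
(\PSp_8(3),\OO_4^-(3)),\qquad(\PO_{12}^+(3),\Sp_6(3)),\qquad(\PO_8^+(q),\Sp_4(q)).
\]
In the first two cases $\O(|M|)$ is at most $12$ and $26$, respectively, and Lemma \ref{l:crude} applies. In the third, a triality automorphism takes $M$ to a reducible subgroup (see \cite[Table 8.50]{BHR}).
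\end{proof}

We are left with the subgroups $M\in\mathcal S$ whose socle $S$ is of Lie type in characteristic $p$. Lifting such a subgroup to the algebraic group is a familiar technique (see \cite{Se}). We include a proof of the version that we need.

\begin{lem}\label{l:lift}
There is a connected $\s$-stable subgroup $\bar H$ of $\bar G$ which contains $S$ and is normalised by $M$. It is a product of simple groups of the same type as $S$, acting irreducibly on the factors of a tensor decomposition of $\bar V$.
\end{lem}

\begin{proof}
Write $S=\hat S/Z(\hat S)$, where $\hat S=\bar J_\tau$ and $\bar J$ is simple and simply connected. Let $\varphi$ be the standard $p$-power Frobenius map of $\bar J$, and call the restricted irreducible representations \emph{basic}. If $\bar J=G_2$ and $p=3$, let $\varphi$ instead be the special isogeny, and call a restricted representation basic only if its highest weight is supported on the short simple root. Then $\tau=\varphi^x\gamma$, where $\gamma$ is a graph automorphism of $\bar J$, possibly trivial.

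The projective representation of $S$ on $\bar V$ lifts to a representation $\rho$ of $\hat S$. By Steinberg's theorems \cite{St}, $\rho$ is the restriction of $\bigotimes_{i=0}^{x-1}\rho_i\varphi^i$ for uniquely determined basic representations $\rho_i$. By Schur's lemma, the subgroup $H(\rho)=\bigotimes_i\rho_i(\bar J)$ of $\SL(\bar V)$ depends only on $\rho$.

An automorphism $\alpha$ of $\hat S$ is the restriction of the product of an algebraic automorphism of $\bar J$ and a power of $\varphi$. Since $\varphi^x=\gamma^{-1}$ on $\hat S$, composing with $\alpha$ shifts the exponents $i$ modulo $x$ and does not change the images of the tensor factors. So $H(\rho\alpha)=H(\rho)$, and it follows that $M$ normalises $H(\rho)$. The map $\s$ acts on $\SL(\bar V)$ as a Frobenius twist, combined with duality in the unitary case. So the same argument gives $\s(H(\rho))=H(\s\rho)=H(\rho)$.

Finally, if $V$ carries a non-degenerate bilinear form, then each $\rho_i$ is self-dual by uniqueness. Hence $H(\rho)$ preserves a form, which by irreducibility is a multiple of the given one. We take $\bar H$ to be the image of $H(\rho)$ in $\bar G$.
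\end{proof}

\begin{lem}
If $M\in\mathcal S$ and its socle $S$ is of Lie type in characteristic $p$, then $l(M)\leqs m(G)$.
\end{lem}

\begin{proof}
Let $\bar H$ be as in Lemma \ref{l:lift}. If $\bar H=\bar G$, then $\tau$ induces a Frobenius morphism of $\bar G$ with $S=O^{p'}(\bar G_\tau)$. As $\s$ centralises $S$, it is a power of $\tau$ (see \cite[Section 2.5]{GLS}), and Lemma \ref{l:subfield} applies.

So assume $\bar H\ne\bar G$, and put $\bar N=N_{\bar G}(\bar H)$. By Schur's lemma $C_{\bar G}(\bar H)=1$, so $\bar N^\circ=\bar H$. By maximality and Lemma \ref{l:proper}, $M=G\cap\bar N$. Since $M$ is almost simple, $\s$ is transitive on the simple factors of $\bar H$. If there are $k$ of them, then $S=O^{p'}(\bar H_\s)$ is defined over $\F_{q^k}$, and $n=a^k$ for some $a$. It remains to examine the cases where a condition of Proposition \ref{p:exch} fails. If (i) fails, then $l(M)\leqs6\leqs m(G)$.

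Suppose (ii) fails, so $S=\PO_8^+(q^k)$. Then $n\geqs8^k$. If $k=1$, then $\bar V$ is invariant under triality, so $n\geqs28$. In either case $V$ has a totally singular subspace of dimension $8k$. Its stabiliser involves $S$, and has a unipotent radical of order at least $q^{28k}$. Since $|{\rm Out}(S)|=24fk$, we get $l(M)\leqs l(S)+\O(24fk)\leqs m(G)$.

Finally, suppose (iii) fails. We may assume $c\geqs1$, as otherwise $M$ is standard. Let $s$ be the rank of $\bar H$. We use the lists of irreducible modules of small dimension in \cite{Lu}. Since $\bar H$ is a proper irreducible subgroup, we have $s\leqs n/2$. So if $G=\LL_n^\e(q)$, then $n\leqs4$ by \eqref{e:corank}. But then $\bar H$ preserves a bilinear form, and $M$ lies in a subgroup treated in Lemma \ref{l:c58}.

Hence $G$ is symplectic or orthogonal. Either $q=3$ and $2^c\leqs d$, or $(q,c,d)=(5,1,4)$. In particular $n\leqs2s+4$. As the tensor factors are self-dual, the only possibilities are
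\begin{itemize}
\item $G=\O_7(3)$ and $S=\LL_3^\e(3)$ or $G_2(3)$;
\item $G=\PSp_8(3)$ and $S=\LL_2(27)$;
\item $G=\PO_8^+(q)$ and $S=\O_7(q)$.
\end{itemize}
In the first two cases $l(M)\leqs\O(|\Aut(S)|)\leqs15\leqs m(G)$. In the third, a triality automorphism takes $M$ to a reducible subgroup.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}: exceptional groups}

\begin{lem}
Theorem $\ref{t:main}$ holds if $G=G_2(q)$ or ${}^3D_4(q)$.
\end{lem}

\begin{proof}
By Lemma \ref{l:subfield}, we may assume that $M$ is neither standard nor a subfield subgroup. Let $G=G_2(q)$. A parabolic subgroup gives $m(G)\geqs5f+\O(q-1)+l(\SL_2(q))\geqs10$. By \cite{K1}, $M$ is one of
\[
{}^2G_2(q),\quad\PGL_2(q),\quad2^3.\LL_3(2),\quad\LL_2(8),\quad\LL_2(13),\quad\UU_3(3).2,\quad{\rm J}_1.
\]
The first two are handled by Lemma \ref{l:ree} and \eqref{e:sl2}, and the others satisfy $\O(|M|)\leqs10$.

Let $G={}^3D_4(q)$. By \cite{K2}, $M=G_2(q)$ or $\PGL_3^\e(q)$, and $M=\bar N_\s$ for a connected subgroup $\bar N$ of type $G_2$ or $A_2$ with trivial centre. Since $d=1$, Proposition \ref{p:exch} applies.
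\end{proof}

For the other groups we use the following theorem of Liebeck and Seitz \cite[Theorem 8]{LS03}. The list in part (ii) is taken from \cite{LS04}, with the additional subgroup $F_4<E_8$ found in \cite{CrST}.

\begin{thm}[Liebeck--Seitz]\label{t:ls}
Let $M$ be a maximal subgroup of $G=F_4(q)$, $E_6^\e(q)$, $E_7(q)$ or $E_8(q)$, with $q$ odd. Then one of the following holds.
\begin{itemize}
\item[{\rm (i)}] $M$ is standard, or $M$ is as in Lemma $\ref{l:subfield}$.
\item[{\rm (ii)}] $M=G\cap\bar N$ with $\bar N$ closed and $\s$-stable. Either $\bar N=(2^2\times D_4).S_3<E_7$, or $\bar N=A_1\times S_5<E_8$, or $|\bar N:\bar N^\circ|\leqs2$ and $\bar N^\circ$ is one of the following:
\[
\begin{array}{ll}
F_4: & A_1,\ G_2,\ A_1G_2\\
E_6: & A_2,\ G_2,\ C_4,\ F_4,\ A_2G_2\\
E_7: & A_1,\ A_2,\ A_1A_1,\ A_1G_2,\ A_1F_4,\ G_2C_3\\
E_8: & A_1,\ B_2,\ F_4,\ A_1A_2,\ A_1G_2G_2,\ G_2F_4.
\end{array}
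\]
\item[{\rm (iii)}] $M=3^3.\SL_3(3)$, $3^{3+3}.\SL_3(3)$, $5^3.\SL_3(5)$, $2^{5+10}.\SL_5(2)$ or $(A_5\times A_6).2^2$.
\item[{\rm (iv)}] $M$ is almost simple, its socle is not of Lie type in characteristic $p$, and the socle is one of the finitely many groups listed in \cite{LS99}.
\item[{\rm (v)}] $M$ is almost simple, and its socle $S$ is of Lie type over $\F_{q_0}$ in characteristic $p$, of untwisted rank at most half the rank of $\bar G$. Either $q_0\leqs9$, or $S$ is $\LL_2(q_0)$ or ${}^2G_2(q_0)$ with $q_0\leqs2624$.
\end{itemize}
\end{thm}

\begin{lem}
Theorem $\ref{t:main}$ holds if $G=F_4(q)$, $E_6^\e(q)$, $E_7(q)$ or $E_8(q)$.
\end{lem}

\begin{proof}
We go through Theorem \ref{t:ls}, where case (i) has already been dealt with. In (iii) and (iv) we have $l(M)\leqs31$. This follows from \cite{CST} for alternating and sporadic socles, and from $l(M)\leqs\O(|M|)$ otherwise. Consider (v). If $q_0\leqs9$ and $S$ has untwisted rank at most $2$, $3$ or $4$, then $\O(|\Aut(S)|)$ is at most $27$, $39$ or $83$, respectively. These values are attained by $G_2(9)$, $\O_7(9)$ and $F_4(9)$. If $q_0>9$, then $l(M)\leqs25$ by \eqref{e:sl2} and Lemma \ref{l:ree}. So Lemma \ref{l:crude}(ii) settles (iii)--(v).

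Now consider (ii). If $\bar N^\circ$ has type $A_1$, $A_1A_1$ or $D_4$, then $S=O^{p'}(\bar N^\circ_\s)$ is a section of a Levi factor of a proper parabolic subgroup of $G$, whose unipotent radical has order at least $q^{15}$. Hence $l(M)\leqs l(S)+6\leqs m(G)$.

In the other cases $|\bar N:\bar N^\circ|\leqs2$. If $C_{\bar N}(\bar N^\circ)\ne1$, then either $Z(\bar N^\circ)\ne1$ or this centraliser has order $2$. Either way, $\bar N$ normalises a nontrivial $\s$-stable subgroup of a torus, so $M$ lies in a standard subgroup. So assume $C_{\bar N}(\bar N^\circ)=1$. Condition (iii) of Proposition \ref{p:exch} holds, since $c\geqs1$, with $c\geqs2$ in types $E_6$ and $E_7$. Unless $\bar N^\circ=A_1G_2G_2$, there is a normal $\s$-stable simple factor $\bar H$ of type other than $A_1$ and $D_4$, and the proposition applies.

Finally let $\bar N^\circ=A_1G_2G_2$. If $\s$ interchanges the two factors $G_2$, apply the proposition with $\bar H=G_2G_2$. Otherwise, as $\PGL_2(q)\times G_2(q)<F_4(q)$, we have
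\[
l(M)\leqs1+l(\PGL_2(q))+2\,l(G_2(q))\leqs l(F_4(q)\times G_2(q)).
\]
This is at most $m(G)$, by the case $\bar N=G_2F_4$.
\end{proof}

This completes the proof of Theorem \ref{t:main} for $G$.

\subsection{Proofs of Theorems \ref{t:linear}, \ref{t:class} and \ref{t:exc}}

We have shown that $l(G)=m(G)+1$. If $G$ is classical, then Proposition \ref{p:geom} gives $l(C)=\Lambda$ for each realisation of $G$ as a classical group. This completes the induction, and so Theorems \ref{t:main}--\ref{t:class} hold in all cases.

Let $G$ be exceptional. The Ree groups are covered by Lemma \ref{l:ree}. Otherwise, Theorem \ref{t:main} provides a standard maximal subgroup $M=G\cap\bar X$ with $l(G)=l(M)+1$. By \cite{LSS}, it is parabolic or it appears in Table \ref{tab:exc}. Conversely, every parabolic subgroup and every entry of the table gives a proper subgroup of $G$, by Lemma \ref{l:proper}. In each case $l(G\cap\bar X)=l(\bar X_\s)-\O(d)$, since $\bar X$ contains a maximal torus. Theorem \ref{t:exc} follows.

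\subsection{Proof of Corollary \ref{c:period}}

Since $v_Q(x)/x\to-\infty$ as $x\to\infty$, the maximum $\theta=v_Q(a)/a$ exists, and $\theta\geqs v_Q(1)>0$. For $i\geqs1$, the group $C_{i+a}$ has a parabolic subgroup with Levi factor $\GL_a(Q)\times C_i$. So Theorem \ref{t:linear} gives $D(i+a)\geqs D(i)+v_Q(a)$. Thus $D(i)-\theta i$ is non-decreasing on each residue class modulo $a$.

This function is also bounded above. In the linear case, that is immediate from Theorem \ref{t:linear}. In the other cases, Theorems \ref{t:linear} and \ref{t:class} give
\[
D(i)\leqs\theta k+e(\mu)-\log_p|C_{i-k}|_p
\]
for some $k\leqs i$ and some $\mu$ admissible for $C_{i-k}$. For fixed $q$, the term $e(\mu)$ is at most linear in $i-k$, while $\log_p|C_{i-k}|_p$ grows quadratically. Finally, $D(i)-\theta i$ takes values in $\frac1a\mathbb Z$, so it is eventually constant on each residue class. The result follows.

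\end{document}
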